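\documentclass[10pt, leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\title{Rank loci and resonance of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

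\begin{document}

\begin{abstract}
Aprodu and Spiridon showed that the resonance variety of a vector bundle has a stratification whose strata map to Quot schemes, and they proved a smoothness theorem for the resonance of transversal bundles. We give short proofs of both theorems, in full generality, based on the fact that the kernel of a matrix of constant rank is a vector bundle. We also compute the resonance of restricted universal bundles without Bott's theorem. Their further assertion, that every resonance variety made of fourteen disjoint lines in $\PP^5$ comes from a Mukai bundle, turns out to be false. We construct one that comes from no vector bundle at all, and we determine exactly when the assertion holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge 4$ and let $K\subseteq\bw2V$ be a subspace. The points of $\gr_2(V^\vee)\cap\PP K^\perp$ are lines in $\PP V^\vee$, and their union is the \emph{resonance variety} $\RR(V,K)$ of Papadima and Suciu \cite{PS}. A vector bundle $E$ on a smooth projective variety $X$ provides such a pair: one takes $V^\vee=H^0(X,E)$, and $K^\perp$ is the kernel of the determinant map
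\[
d_2:\bw2H^0(X,E)\longrightarrow H^0(X,\bw2E).
\]
The resulting variety $\RR(E)$ was introduced in \cite{AFRW}, and it was described in terms of saturated sub-line bundles in \cite{AFRS}.

Aprodu and Spiridon \cite{AS} asked which resonance varieties are of the form $\RR(E)$, and proved two general theorems on their structure. The first, \cite[Theorem 3.5]{AS}, says that saturation defines morphisms to Quot schemes on suitable strata of $\RR(E)$. It has since been applied to elliptic curves in \cite{Sp}. The second, \cite[Theorem 5.5]{AS}, is singled out there as a main result. It concerns the smoothness of $\RR(E)$ when the linear section of the Grassmannian is transversal. Our first purpose is to give simpler proofs of these two theorems. The only earlier proofs we know are those of \cite{AS}.

\medskip

Our second purpose is to settle the following.

\begin{ques}\label{q}
Let $\RR(V,K)\subset\PP^5$ be a disjoint union of fourteen lines. Is it the resonance of a vector bundle?
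\end{ques}

According to \cite[Corollary 7.15]{AS}, it is always the resonance of a Mukai bundle on a curve of genus $8$. This is deduced from \cite[Theorem 7.14]{AS}, which states that for $n=6$ and $\dim K=8$ the two sections cut out by $\PP K$ and $\PP K^\perp$ are simultaneously transversal. We cannot reprove these two statements, because they are false. The answer to Question \ref{q} is positive for general $K$, but not for every $K$.

\medskip

The paper is organized in the following way. Section \ref{sec:prelim} contains the notation and the elementary lemma on constant rank.

In Section \ref{sec:quot} we prove the stratification theorem, Theorem \ref{thm:strata}. The proof in \cite{AS} constructs two universal sheaves, applies the flattening stratification to each, and checks flatness and base change for two families of quotients. Here the strata are the rank loci of one matrix of linear forms, and the morphism is given by its kernel. The statement for the Grassmannian then follows formally.

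In Section \ref{sec:transversal} we prove the smoothness theorem, Theorem \ref{thm:smooth}. No tangent space or differential is computed. Over the relevant open set the incidence variety is a projective bundle, and all the assertions are read off from this.

In Section \ref{sec:universal} we treat the universal bundle on a linear section, \cite[Theorem 6.4]{AS}, which is needed afterwards. Kodaira vanishing and one Koszul complex replace Bott's theorem and two inductions.

Section \ref{sec:low} deals with Question \ref{q}. Theorem \ref{thm:counter} gives a counterexample that can be checked by hand. Corollary \ref{cor:both} shows that both implications of \cite[Theorem 7.14]{AS} fail, and Theorem \ref{thm:corrected} is the corrected statement.

\medskip

The ground field is $\CC$, and the following conventions are in force.
\begin{itemize}
\item[-] Smooth projective varieties carrying a bundle $E$ are connected, as in \cite{AS}. Projective spaces and projective bundles parametrize lines.
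\item[-] Locally closed subsets are given the reduced structure.
\item[-] Two smooth subvarieties of a projective space meet \emph{transversally} if their tangent spaces span the ambient tangent space at every common point.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{AS}. In particular, $\GG=\gr_2(V^\vee)$ and $\GG^\perp=\gr_2(V)$ are taken in their Pl\"ucker embeddings.

\subsection{Saturated sub-line bundles}
Let $(V,K)$ be the pair attached to a vector bundle $E$ on $X$. Set
\[
\GG(E)=\GG\cap\PP K^\perp,\qquad \Xi(E)=\{([a],\Lambda)\in\PP V^\vee\times\GG(E): a\in\Lambda\}.
\]
The first projection $p_1$ maps $\Xi(E)$ onto $\RR(E)$. The second projection $p_2:\Xi(E)\to\GG(E)$ is the projectivization of the tautological bundle, so it is a Zariski locally trivial $\PP^1$-bundle.

For $0\ne a\in V^\vee$, let $L_a\subseteq E$ be the sheaf of local sections that are proportional to $a$ at the generic point of $X$. It is the only rank-one subsheaf that contains $a$ and is \emph{saturated}, meaning that $E/L_a$ is torsion-free. It is reflexive, hence invertible. A section $b$ is generically proportional to $a$ exactly when $d_2(a\wedge b)=0$. Thus
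\begin{equation}\label{eq:sections}
H^0(X,L_a)=\{b\in V^\vee: a\wedge b\in K^\perp\},
\end{equation}
compare \cite[Proposition 6.1]{AFRS}. For $\Lambda\in\GG(E)$, all the non-zero $a\in\Lambda$ give the same $L_a$, which is denoted by $L_\Lambda$.

Let $\WW(E)$ be the set of saturated sub-line bundles $L\subseteq E$ with $h^0(L)\ge2$. The rules $\rho([a])=L_a$ and $\gamma(\Lambda)=L_\Lambda$ define surjections $\rho:\RR(E)\to\WW(E)$ and $\gamma:\GG(E)\to\WW(E)$ such that
\begin{equation}\label{eq:square}
\rho\circ p_1=\gamma\circ p_2 .
\end{equation}

\subsection{Maps of constant rank}
Both structure theorems rest on the following standard fact.

\begin{lem}\label{lem:rank}
Let $\varphi$ be a map of vector bundles on a reduced scheme $T$ of finite type over $\CC$. The loci $\{t:\rk\varphi(t)\le r\}$ are closed. If $\varphi$ has the same rank at all closed points, then $\ker\varphi$ is a subbundle with fibers $\ker\varphi(t)$.
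\end{lem}

\begin{proof}
The loci are defined by minors. If the rank is always $r$, then locally some $r\times r$ minor is invertible, and row and column operations bring $\varphi$ to the block form $\operatorname{diag}(\mathrm{id}_r,\psi)$. The entries of $\psi$ vanish at every closed point, so they are zero because $T$ is reduced.
\end{proof}

\section{Resonance and Quot schemes}\label{sec:quot}

\subsection{The setting}
Fix an ample line bundle $\cO_X(1)$, and let $\Quot^\Phi$ be the scheme of quotients of $E^\vee$ with Hilbert polynomial $\Phi$. Polynomials are ordered by their values at large integers. As in \cite{AS}, a saturated sub-line bundle $L$ is identified with the quotient $L^\sigma=\operatorname{Im}(E^\vee\to L^\vee)$, and
\[
\WW^\Phi(E)=\WW(E)\cap\Quot^\Phi .
\]
This set consists of the torsion-free rank-one quotients $F$ with $\dim\operatorname{Hom}(F,\cO_X)\ge2$. It is locally closed: torsion-freeness is open \cite[Proposition 2.3.1]{HL}, and the inequality is closed by Serre duality and semicontinuity.

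We use two textbook facts.
\begin{itemize}
\item[(F)] \emph{Generic freeness} \cite[Theorem 14.4]{Ei}. A finitely generated algebra over a noetherian domain $A$ becomes a free module after inverting some non-zero element of $A$.
\item[(Q)] \emph{The construction of the Quot scheme} \cite[Section 2.2]{HL}. For all sufficiently large and divisible $m$, the rule $E^\vee/N\mapsto H^0(N(m))$ is a closed embedding of $\Quot^\Phi$ in the Grassmannian of subspaces of codimension $\Phi(m)$ in $H^0(E^\vee(m))$.
\end{itemize}

\subsection{The stratification}
The next statement is \cite[Theorem 3.5]{AS}. The device of working in a single large degree goes back to Grothendieck and Mumford, see \cite[Lecture 8]{Mum}.

\begin{thm}\label{thm:strata}
For every $\Phi$, the sets $\rho^{-1}(\WW^\Phi(E))\subseteq\RR(E)$ and $\gamma^{-1}(\WW^\Phi(E))\subseteq\GG(E)$ are locally closed, and $\rho$ and $\gamma$ restrict to morphisms from these sets to $\WW^\Phi(E)$. Hence \eqref{eq:square} restricts over $\WW^\Phi(E)$ to a commutative square of algebraic varieties. Moreover,
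\[
\overline{\rho^{-1}(\WW^\Phi(E))}\subseteq\bigcup_{\Psi\le\Phi}\rho^{-1}(\WW^\Psi(E)),\qquad
\overline{\gamma^{-1}(\WW^\Phi(E))}\subseteq\bigcup_{\Psi\le\Phi}\gamma^{-1}(\WW^\Psi(E)).
\]
\end{thm}

\begin{proof}
View $a\in V^\vee$ as a map $E^\vee\to\cO_X$, with kernel $N_a$. For $m\ge0$ it induces a map
\[
a_m:H^0(E^\vee(m))\longrightarrow H^0(\cO_X(m)),
\]
which is linear in $a$ and has kernel $H^0(N_a(m))$. If $a\neq0$, then $a$ factors as $E^\vee\to L_a^\vee\hookrightarrow\cO_X$, so $E^\vee/N_a=L_a^\sigma$. Let $P_a$ be the Hilbert polynomial of this quotient. By Serre vanishing, the function $r_a(m)=\rk a_m$ agrees with $P_a(m)$ for large $m$.

Only finitely many functions $r_a$ occur. Indeed, let $T\subseteq V^\vee$ be closed and irreducible, and regard the $a_m$ as matrices over $\CC[T]$. The direct sum of their cokernels is a quotient ring of the finitely generated $\CC[T]$-algebra $\CC[T]\otimes\bigoplus_{m\ge0}H^0(\cO_X(m))$. By (F), all these cokernels are locally free on one dense open subset of $T$. On that subset $r_a$ does not depend on $a$, and noetherian induction gives the claim.

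We can therefore fix one $m$ such that $r_a(m)=P_a(m)$ for all $a\ne0$, evaluation at $m$ is strictly increasing on the finite set $\{P_a\}$, and (Q) holds for each member of this set. We may assume that $\Phi$ is a member, since otherwise $\WW^\Phi(E)$ is empty. Then
\begin{align*}
\rho^{-1}(\WW^\Phi(E))&=\{[a]\in\RR(E):\rk a_m=\Phi(m)\},\\
\textstyle\bigcup_{\Psi\le\Phi}\rho^{-1}(\WW^\Psi(E))&=\{[a]\in\RR(E):\rk a_m\le\Phi(m)\}.
\end{align*}
By Lemma \ref{lem:rank}, the second set is closed, the first is open in it, and $[a]\mapsto\ker a_m$ is a morphism from the first set to the Grassmannian in (Q). Since $\ker a_m=H^0(N_a(m))$, this morphism is $\rho$. Its source is reduced, so it factors through the subvariety $\WW^\Phi(E)$. This proves all the assertions about $\rho$.

Finally, cover $\GG(E)$ by open sets on which $p_2$ has a section $s$. On such a set $\gamma=\rho\circ(p_1\circ s)$, by \eqref{eq:square}. The assertions about $\gamma$ are local on $\GG(E)$, so they follow by pulling back along the morphism $p_1\circ s$.
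\end{proof}

\section{Smoothness for transversal bundles}\label{sec:transversal}

The bundle $E$ is called \emph{transversal} if $\GG$ and $\PP K^\perp$ meet transversally. In that case $\GG(E)$ is smooth of pure dimension, and this is all that we use. We assume $\GG(E)\neq\emptyset$, as there is nothing to prove otherwise, and put
\[
c=\min\{h^0(L):L\in\WW(E)\},\qquad \RR^\circ=\{[a]\in\RR(E):h^0(L_a)=c\}.
\]
The following contains \cite[Theorem 5.5]{AS}. The map $b\mapsto a\wedge b$ in its proof already appears in \cite{PS}, and the individual fibers of $p_1$ are described in \cite[Section 3]{AS}.

\begin{thm}\label{thm:smooth}
Suppose that $\GG(E)$ is smooth of pure dimension, for instance that $E$ is transversal.
\begin{itemize}
\item[(i)] The set $\RR^\circ$ is open in $\RR(E)$ and smooth of dimension $\dim\GG(E)-c+3$. Over it, $p_1$ is a Zariski locally trivial $\PP^{c-2}$-bundle. In particular, $p_1:\Xi(E)\to\RR(E)$ is smooth at every $([a],\Lambda)$ with $h^0(L_\Lambda)=c$. If $h^0$ is constant on $\WW(E)$, then $\RR(E)$ is smooth of dimension $\dim\GG(E)-c+3$.
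\item[(ii)] The map $p_1:\Xi(E)\to\PP V^\vee$ is an immersion at every $([a],\Lambda)$ with $h^0(L_\Lambda)=2$. If $p_1$ is injective, then it is an isomorphism from the tautological $\PP^1$-bundle $\Xi(E)$ over $\GG(E)$ onto $\RR(E)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cT$ be the bundle on $\PP V^\vee$ with fiber $V^\vee/\CC a$ at $[a]$, so that $\PP(\cT)$ is the variety of all pairs $([a],\Lambda)\in\PP V^\vee\times\GG$ with $a\in\Lambda$. Consider
\[
\varphi:\cT\longrightarrow(\bw2V^\vee/K^\perp)\otimes\cO(1),\qquad b\longmapsto a\wedge b .
\]
The points of $\Xi(E)$ over $[a]$ are the lines in $\ker\varphi([a])$, and this kernel is $H^0(L_a)/\CC a$ by \eqref{eq:sections}. By Lemma \ref{lem:rank}, the set $\RR^\circ$ is open in $\RR(E)$, and the kernels form a subbundle $\cN\subseteq\cT|_{\RR^\circ}$ of rank $c-1$. Hence
\[
p_1^{-1}(\RR^\circ)=\PP(\cN),
\]
because both sides are reduced subschemes of $\PP(\cT)$ with the same points.

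(i) The variety $\Xi(E)$ is smooth of dimension $\dim\GG(E)+1$. If $\cN$ is trivial on an open set $U\subseteq\RR^\circ$, then $U\times\PP^{c-2}$ is open in $\Xi(E)$. So $U$ is smooth of dimension $\dim\GG(E)+1-(c-2)$. If $h^0$ is constant, then $\RR^\circ=\RR(E)$.

(ii) If $h^0(L_\Lambda)=2$, then $c=2$ and $[a]\in\RR^\circ$, and $p_1$ is an isomorphism over $\RR^\circ$. If $p_1$ is injective, then every fiber $\PP(H^0(L_a)/\CC a)$ is a point, so $c=2$ and $\RR^\circ=\RR(E)$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.5(i)]{AS}, the map $p_1$ is called smooth although its target is written as $\PP V^\vee$. As the proof there shows, this means that its differential has locally constant rank; the map is not dominant unless $\RR(E)=\PP V^\vee$. Part (i) above implies this, since $p_1$ is locally a projective bundle over a smooth locally closed subvariety of $\PP V^\vee$.
\end{rem}

\section{Universal bundles on linear sections}\label{sec:universal}

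Let $\cQ$ be the dual of the tautological subbundle on $\GG^\perp$. Recall that $H^0(\cQ)=V^\vee$ and $H^0(\cO(1))=\bw2V^\vee$, and that $\cQ(-1)\cong\cQ^\vee$ has no non-zero sections. The next statement is \cite[Theorem 6.4]{AS}.

\begin{thm}\label{thm:universal}
Suppose that $X=\GG^\perp\cap\PP K$ is transversal and of positive dimension, and let $E=\cQ|_X$. Then $X$ is connected and linearly normal in $\PP K$, and restriction gives $H^0(X,E)=V^\vee$ and $\ker d_2=K^\perp$. In particular, $\RR(E)=\RR(V,K)$. If $\dim X\ge3$, then $E$ is stable.
\end{thm}

\begin{proof}
Put $N=\dim\GG^\perp$. We first show that every twist $\cF$ of $\cO$ or $\cQ$ satisfies
\begin{equation}\label{eq:acm}
H^i(\GG^\perp,\cF)=0\quad\text{for }0<i<N.
\end{equation}
For $\cO(t)$ this is Kodaira vanishing, since the canonical bundle is $\cO(-n)$. The cohomology of $\cQ(t)$ is that of $\cO(1,t)$ on the point-line flag variety in $\PP V\times\GG^\perp$, whose canonical bundle is $\cO(-2,1-n)$. So Kodaira vanishing settles the range $t\ge2-n$, which contains all $t\ge-2$. Serre duality replaces $t$ by $-t-1-n$, and thus settles $t\le-3$.

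Now $X$ has codimension $r=\dim K^\perp<N$, and $\cF|_X$ has a Koszul resolution with terms $\bw{j}K^\perp\otimes\cF(-j)$ for $0\le j\le r$. By \eqref{eq:acm}, it yields an exact sequence
\[
K^\perp\otimes H^0(\cF(-1))\longrightarrow H^0(\cF)\longrightarrow H^0(\cF|_X)\longrightarrow0 .
\]
Taking $\cF=\cO,\ \cO(1),\ \cQ,\ \cQ(-1)$, we get
\[
H^0(\cO_X)=\CC,\quad H^0(\cO_X(1))=\bw2V^\vee/K^\perp,\quad H^0(E)=V^\vee,\quad H^0(E(-1))=0 .
\]
As $d_2$ is the restriction map $\bw2V^\vee\to H^0(\cO_X(1))$, only stability remains. For this we argue as in \cite{AS}. If $\dim X\ge3$, the Lefschetz theorem shows that $\Pic X$ is generated by $\cO_X(1)=\det E$. Since $H^0(E(-1))=0$, every subsheaf $\cO_X(k)\subset E$ has $k\le0$, so $E$ is stable.
\end{proof}

\section{Low-dimensional Grassmannians and fourteen lines}\label{sec:low}

\subsection{Transversality of orthogonal sections}
The following criterion is standard in projective duality, see for example \cite[Proposition 2.24]{DK} and \cite[Section 2]{BC}. We write $q^\perp\subset V^\vee$ for the annihilator of a two-dimensional subspace $q\subset V$.

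\begin{lem}\label{lem:tangent}
The intersection $\GG^\perp\cap\PP K$ fails to be transversal at one of its points $q$ if and only if there is a non-zero $\omega\in K^\perp\cap\bw2q^\perp$. If such an $\omega$ is decomposable, then $\GG\cap\PP K^\perp$ is not transversal at $[\omega]$.
\end{lem}

\begin{proof}
The affine tangent space to $\GG^\perp$ at $q$ is $q\wedge V$, whose annihilator is $\bw2q^\perp$. This gives the first claim. If $\omega$ spans $\bw2\Lambda$, then $\Lambda\subseteq q^\perp$, so $\bw2q\subseteq K\cap\bw2\Lambda^\perp$. Now apply the first claim with $V$ and $V^\vee$ exchanged.
\end{proof}

For $n\le5$ all elements of $\bw2q^\perp$ are decomposable, so the two sections are simultaneously transversal, as in \cite[Theorem 7.1]{AS}. For $n=6$ the form $\omega$ can have rank four.

From now on $n=6$. Then $\GG$ has dimension $8$ and degree $14$, and its homogeneous coordinate ring is Cohen--Macaulay \cite{Ho}.

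\begin{lem}\label{lem:fourteen}
The variety $\RR(V,K)$ consists of exactly fourteen lines if and only if $\dim K=8$ and $\GG\cap\PP K^\perp$ is transversal. In that case the lines are pairwise disjoint and their Pl\"ucker points span $\PP K^\perp$. In particular, $K$ is determined by $\RR(V,K)$.
\end{lem}

\begin{proof}
A transversal section with $\dim K=8$ consists of fourteen reduced points. Two incident lines would span a pencil contained in this finite set, so the lines are disjoint. A basis of $K$ is a regular sequence in the coordinate ring of $\GG$, and the quotient is Cohen--Macaulay of dimension one. Hence $K$ generates the saturated ideal of the fourteen points, and every linear form vanishing on them lies in $K$.

Conversely, if $\RR(V,K)$ consists of fourteen lines, then $\GG\cap\PP K^\perp$ consists of the fourteen corresponding points. So $\dim K\ge8$, and a general $8$-dimensional subspace $K'\subseteq K$ cuts out a finite subscheme of $\GG$. It has length $14$ and contains the fourteen points, so it is reduced and equal to them. The first part, applied to $K'$, gives $K\subseteq K'$.
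\end{proof}

\subsection{A counterexample}
The irreducibility of the base gives an obstruction to being the resonance of a bundle.

\begin{lem}\label{lem:obstruction}
Let $(V,K)$ be the pair attached to a vector bundle $E$, of any rank, on a smooth projective variety $X$. If $s$ and $h$ are non-zero linear forms on $K$, then $s(x)h(x)\ne0$ for some decomposable $x\in K$.
\end{lem}

\begin{proof}
The total space $Y$ of $E^\vee\oplus E^\vee$ is irreducible. Consider the morphism
\[
Y\longrightarrow\bw2V,\qquad(p,\xi,\eta)\longmapsto(\xi\circ\mathrm{ev}_p)\wedge(\eta\circ\mathrm{ev}_p),
\]
where $\mathrm{ev}_p$ is evaluation of sections at $p\in X$. Its values are decomposable. Their common annihilator is $\ker d_2$, so they span $K$. Thus $s$ and $h$ pull back to non-zero functions on $Y$, and so does their product.
\end{proof}

Let $e_1,\dots,e_6$ be a basis of $V$, with indices taken modulo $6$, and put
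\[
K_0=\langle e_i\wedge e_{i+1}:1\le i\le6\rangle .
\]
This is the subspace associated with the right-angled Artin group of a hexagon.

\begin{thm}\label{thm:counter}
Let $K=K_0\oplus\langle\alpha,\beta\rangle$, where $\alpha,\beta\in\bw2V$ are general. Then:
\begin{itemize}
\item[(i)] $\GG\cap\PP K^\perp$ is transversal, and $\RR(V,K)$ is a disjoint union of fourteen lines;
\item[(ii)] $\GG^\perp\cap\PP K$ is not transversal;
\item[(iii)] $\RR(V,K)$ is not the resonance of any vector bundle on any smooth projective variety.
\end{itemize}
\end{thm}

\begin{proof}
(i) We determine the set $S=\GG\cap\PP K_0^\perp$. Let $f_1,\dots,f_6$ be the dual basis, and write $F_I=\langle f_i:i\in I\rangle$. For $\Lambda\in\GG$, the restrictions $v_i=e_i|_\Lambda$ span $\Lambda^\vee$, and $\Lambda\in S$ if and only if $v_i\wedge v_{i+1}=0$ for all $i$. In that case the vertices $i$ of the hexagon with $v_i\ne0$ break up into connected components, and the $v_i$ in one component are proportional. So there are two or three components.

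If there are three, then $\Lambda$ lies in $F_{\{1,3,5\}}$ or in $F_{\{2,4,6\}}$. These conditions define two planes in $\GG$.

If there are two, delete one vertex from each gap between them. What is left of the hexagon is a pair of arcs $I,J$, and $\Lambda=\langle f,g\rangle$ with $f\in F_I$ and $g\in F_J$. Such $\Lambda$ form the Segre variety $\PP F_I\times\PP F_J$. There are nine pairs of non-adjacent vertices to delete. Six of them leave arcs with one and three vertices, and give planes. The other three leave two arcs with two vertices, and give smooth quadric surfaces.

Conversely, these eight planes and three quadrics are distinct and lie in $S$. So $S$, with its reduced structure, is a surface of degree $8+3\cdot2=14$. The general hyperplanes $\alpha$ and $\beta$ cut it in fourteen distinct points, and Lemma \ref{lem:fourteen} applies.

(ii) A transversal intersection would be a smooth curve. But $\GG^\perp\cap\PP K$ contains the two incident lines $\PP\langle e_1\wedge e_2,\,e_2\wedge e_3\rangle$ and $\PP\langle e_2\wedge e_3,\,e_3\wedge e_4\rangle$.

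(iii) Put $A=\langle e_1,e_3,e_5\rangle$ and $B=\langle e_2,e_4,e_6\rangle$. Write each $x\in\bw2V$ as $x'+x^0+x''$ according to
\[
\bw2V=\bw2A\oplus(A\otimes B)\oplus\bw2B .
\]
Note that $K_0\subset A\otimes B$. Hence, for $x=k+s\alpha+t\beta\in K$ with $k\in K_0$, we have $x'=s\alpha'+t\beta'$ and $x''=s\alpha''+t\beta''$.

Suppose that $x$ is decomposable. The components of the equation $x\wedge x=0$ in $\bw3A\otimes B$ and $A\otimes\bw3B$ give $x'\wedge x^0=0$ and $x''\wedge x^0=0$. Since two-forms commute,
\begin{equation}\label{eq:quadric}
0=(x'\wedge\beta''-\beta'\wedge x'')\wedge x^0=s\cdot h(x),
\end{equation}
where
\[
h(x)=(\alpha'\wedge\beta''-\beta'\wedge\alpha'')\wedge x^0\in\bw6V\cong\CC .
\]
The coordinate $s$ is a non-zero linear form on $K$. So is $h$: the condition $h(e_1\wedge e_2)\ne0$ is open in $(\alpha,\beta)$, and it holds for $\alpha=e_3\wedge e_5$ and $\beta=e_4\wedge e_6$.

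If $\RR(E)=\RR(V,K)$ under some isomorphism $H^0(X,E)\cong V^\vee$, then $(V,K)$ is the pair attached to $E$, by Lemma \ref{lem:fourteen}. Then \eqref{eq:quadric} contradicts Lemma \ref{lem:obstruction}.
\end{proof}

Let $\cD$ and $\cD^\perp$ be the loci of those $K\in\gr_8(\bw2V)$ for which $\GG^\perp\cap\PP K$, respectively $\GG\cap\PP K^\perp$, is not transversal. The assertion of \cite[Theorem 7.14]{AS} is that $\cD=\cD^\perp$. The irreducibility argument used there, combined with our example, gives the following instead.

\begin{cor}\label{cor:both}
Neither of $\cD$ and $\cD^\perp$ contains the other.
\end{cor}

\begin{proof}
Theorem \ref{thm:counter} gives a point of $\cD\setminus\cD^\perp$. By Lemma \ref{lem:tangent}, the locus $\cD$ is the image of
\[
\{(q,[\omega],K):\ q\in\GG^\perp,\ [\omega]\in\PP(\bw2q^\perp),\ \bw2q\subseteq K\subseteq\omega^\perp\}.
\]
This is a Grassmann bundle over a projective bundle over $\GG^\perp$, so $\cD$ is closed and irreducible. It is a proper subset by Bertini's theorem.

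For an irreducible projective variety of degree $d\ge2$, the linear spaces of complementary dimension that do not meet it in $d$ reduced points form an irreducible hypersurface \cite[Theorem 1.1]{St}. So $\cD^\perp$ is a hypersurface. An inclusion $\cD^\perp\subseteq\cD$ would therefore be an equality, which we have excluded.
\end{proof}

\begin{rem}
The step of \cite{AS} that fails is the inclusion $\cD^\perp\subseteq\cD$. It is derived there from the claim that every curve of genus $8$ without a $g^2_7$ is Brill--Noether--Petri general.

The inequality $\cD\neq\cD^\perp$ can also be checked numerically. The formula in \cite[Theorem 1.1]{St} gives $\deg\cD^\perp=2\cdot14+2\cdot8-2=42$. On the other hand, a general line in $\gr_8(\bw2V)$ defines a Lefschetz pencil of genus $8$ curves on a K3 surface of degree $14$. By an Euler characteristic count, the pencil has $24+14+28=66$ singular members.
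\end{rem}

\subsection{Mukai bundles}
We need the following results of Mukai \cite{Muk}. A one-dimensional transversal linear section of $\GG^\perp$ is a canonical curve of genus $8$ with no $g^2_7$. Every curve of genus $8$ with no $g^2_7$ carries a unique stable rank-two bundle with canonical determinant and $h^0=6$, its \emph{Mukai bundle}. The pair $(V,K)$ attached to this bundle has $\dim K=8$, and $\GG^\perp\cap\PP K$ is transversal.

The equivalence of (b) and (c) below is an instance of the known relation between a linear section of $\gr_2(\CC^6)$ and the orthogonal Pfaffian cubic; compare \cite{KT} for threefold sections.

\begin{thm}\label{thm:corrected}
Suppose that $\RR(V,K)\subset\PP^5$ consists of fourteen lines. The following are equivalent, and they hold for general $K\in\gr_8(\bw2V)$:
\begin{itemize}
\item[(a)] $\RR(V,K)$ is the resonance of a Mukai bundle;
\item[(b)] $\GG^\perp\cap\PP K$ is transversal;
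\item[(c)] the cubic $\{\omega\wedge\omega\wedge\omega=0\}\subset\PP K^\perp$ has no singular point outside the fourteen points of $\GG\cap\PP K^\perp$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:fourteen}, we have $\dim K=8$, the section $\GG\cap\PP K^\perp$ is transversal, and $K$ is determined by its resonance. So (a) implies (b), by Mukai's results. Bertini's theorem gives (b) for general $K$.

Assume (b), and let $C=\GG^\perp\cap\PP K$ and $E=\cQ|_C$. Then $\det E=\omega_C$, and Theorem \ref{thm:universal} gives $h^0(E)=6$ and $\RR(E)=\RR(V,K)$. Stability follows as in \cite[Proposition 3.10]{AS}. A line subbundle $L\subset E$ has $h^0(L)\le2$, because $\gr_2(H^0(L))$ lies in the finite set $\GG(E)$. Hence $h^0(\omega_C\otimes L^\vee)=h^0(E/L)\ge4$, and Riemann--Roch gives $\deg L\le5<7=\frac12\deg E$. So $E$ is the Mukai bundle of $C$, which proves (a).

A point $[\omega]\in\PP K^\perp$ is a singular point of the cubic exactly when $\omega\wedge\omega\wedge K^\perp=0$. Outside $\GG$, this forces $\omega$ to have rank four. A form $\omega$ of rank four lies in $\bw2q^\perp$ for a unique $q\in\GG^\perp$, and $\omega\wedge\omega$ spans $\bw2q$ under the isomorphism $\bw4V^\vee\cong\bw2V$. So $[\omega]$ is singular if and only if $q\in\PP K$. Thus (c) fails if and only if $K^\perp\cap\bw2q^\perp$ contains a form of rank four for some $q\in\GG^\perp\cap\PP K$. By Lemma \ref{lem:tangent} and the transversality of $\GG\cap\PP K^\perp$, these spaces contain no form of rank two. The same lemma now shows that (c) fails if and only if (b) fails.
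\end{proof}

\end{document}
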